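\documentclass[aps,preprint,amsmath,amssymb]{revtex4}
\def\UP{{\cal U}}
\def\cN{{\cal N}}
\def\cR{{\cal R}}

\begin{document}
\title{\Large\bf Exact Flavor Bounds and Invariant Phases\\ in Unparticle Physics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Generation-dependent charges give the quarks flavor changing couplings to
unparticles. For Fritzsch mass matrices, Chen and Geng found that these
couplings scale as $\sqrt{m_im_j}/m_3$ at leading order and bring no new CP
phase into the down sector. We replace this estimate by an exact two-sided
inequality, valid for every nonsingular mass matrix with distinct masses
and for any number of generations. We also determine the best constant in
the upper bound. It equals one whenever the graph of nonzero mass entries
has no loop. We prove that these are precisely the textures in which the
mass suppression holds for all values of the entries, and precisely those
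in which diagonal charges never generate a left--right CP phase. As an
application we compute the rephasing-invariant weak phase in
$B_d\to\ell^+\ell^-$. In the Chen--Geng model it limits the direct CP
asymmetry to $0.3\%$ at the standard rate, rather than the reported
$O(10\%)$. In a loop-free texture that reproduces all quark masses and
mixings, the weak phase is fixed by the angle $\alpha$ of the unitarity
triangle and is nearly maximal.
\end{abstract}
\maketitle

Flavor changing neutral currents (FCNCs) first appear in the standard model
(SM) at one loop, where they are suppressed by the
Glashow-Iliopoulos-Maiani mechanism \cite{GIM} and by the small angles of
the Cabibbo-Kobayashi-Maskawa (CKM) matrix \cite{CKM}. A new interaction
that distinguishes the generations has no such protection. Whether it
survives the precise data on meson mixing and rare decays depends on how
much of the fermion mass hierarchy its couplings inherit.

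One such interaction arises in Georgi's unparticle scenario \cite{Georgi}.
Chen and Geng \cite{CG} assigned a different unparticle charge to each
generation and diagonalized the Fritzsch mass matrices \cite{Fritzsch} to
leading order in the mass ratios. With nearly equal charges for the two
light generations, they obtained FCNCs of size $\sqrt{m_im_j}/m_3$ and no
new CP phase in the down sector. They also reported a direct CP asymmetry
(CPA) of $O(10\%)$ in $B_d\to\ell^+\ell^-$, driven by the phase of the
unparticle propagator. This mechanism had been proposed in
Ref.~\cite{CG0}, and its consistency with CPT was examined in
Ref.~\cite{Zwicky}.

The Fritzsch ansatz is excluded by the data, although an asymmetric version
remains viable \cite{BB}. The square-root rule itself is due to Cheng and
Sher \cite{CS}. It is supported by power counting in models with
approximate flavor symmetries \cite{FN}, and is generally used as an
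order-of-magnitude ansatz which assumes that there are no delicate
cancellations \cite{Sher}. Rigorous bounds are known for approximations to
hierarchical masses and mixing matrices \cite{vG}, and for eigenvectors of
graded Hermitian matrices that are definite or diagonally dominant
\cite{BD}. The exact result closest to ours is that of Demmel and Gragg
\cite{DG}. They showed that small relative changes of the entries of a
matrix always produce small relative changes of its singular values if and
only if its bipartite graph has no loop. Their theorem controls a scalar
coupling to a single nonzero entry of such a matrix. It does not give the
square-root rule for couplings to several entries, for couplings at texture
zeros, or for textures with loops.

In this paper we treat all these cases, together with arbitrary
generation-dependent vector charges, without expanding in mass ratios or
angles. We first express the exact mass eigenvectors through an average of
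leading-order see-saw expressions, Eq.~(\ref{eq:rep}). From it we derive
the FCNC bounds in Eqs.~(\ref{eq:scalar}) and (\ref{eq:vector}), and we
classify the textures that have the two properties found in
Ref.~\cite{CG}. We then return to the CPA. All flavor bounds refer to
tree-level couplings and masses at a common scale.

Consider $n$ generations of fermions $F$ of a given electric charge, with
\begin{equation}
{\cal L}=\left[\bar F_L(-M+N{\cal O}_{\UP})F_R+h.c.\right]
+\left(\bar F_LQ^L\gamma_\mu F_L+\bar F_RQ^R\gamma_\mu F_R\right)
{\cal O}^\mu_{\UP}\,.
\label{eq:L}
\end{equation}
The charge matrices $Q^{L,R}$ are real and diagonal, $N$ is any complex
matrix, and powers of the unparticle scale are absorbed in the couplings.
The model of Ref.~\cite{CG} has $n=3$, $Q^L=Q^R$ and diagonal $N$. We
assume that $M$ is nonsingular and write $M=\sum_km_kL_kR_k^\dagger$, with
$m_k>0$ and orthonormal bases $L_k$ and $R_k$ whose components are
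$L_{ak}$ and $R_{bk}$. The couplings of the mass eigenstates are
\begin{equation}
\cN_{ij}=L_i^\dagger NR_j\,,\qquad
X^L_{ij}=L_i^\dagger Q^LL_j\,,\qquad X^R_{ij}=R_i^\dagger Q^RR_j\,.
\end{equation}
Masses labeled $i$ or $j$ are always taken to be nondegenerate. The rest of
the spectrum will enter only through
\begin{equation}
K_j=\prod_{k\ne j}\frac{m_j^2+m_k^2}{|m_j^2-m_k^2|}\,.
\end{equation}
For all the observed quarks and charged leptons, $1<K_j<1.01$ \cite{HZ}.

We call $S=(I,J)$ a {\it block} of size $|S|$ if $I$ is a set of $|S|$
rows, $J$ is a set of $|S|$ columns, and the submatrix $M_S$ is
nonsingular. The empty block is included, with determinant one. Let $G_S$
be the $n\times n$ matrix that contains $M_S^{-1}$ in rows $J$ and columns
$I$ and vanishes elsewhere. A {\it step} $\sigma=(S,S')$ is a pair of
blocks in which $S'$ is obtained from $S$ by adding one row and one column.
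We set $D_\sigma=G_{S'}-G_S$. With the added row and column placed last,
block inversion gives, apart from the padding zeros,
\begin{equation}
M_{S'}=\begin{pmatrix}M_S&y\\ y'&y_0\end{pmatrix},\qquad
D_\sigma=\frac1\mu\begin{pmatrix}-M_S^{-1}y\\ 1\end{pmatrix}
\begin{pmatrix}-y'M_S^{-1}&\;1\end{pmatrix},
\label{eq:step}
\end{equation}
where $\mu=y_0-y'M_S^{-1}y=\det M_{S'}/\det M_S$. This is the usual see-saw
estimate of $R_jL_j^\dagger/m_j$ for the state left over when a heavy block
$S$ is integrated out.

Our first result is an exact form of this estimate. {\it For every
nonsingular $M$ and every nondegenerate mass $m_j$, there are real numbers
$c_\sigma$ such that}
\begin{equation}
\frac{R_jL_j^\dagger}{m_j}=K_j\sum_\sigma c_\sigma D_\sigma\,,\qquad
\sum_\sigma|c_\sigma|=1\,.
\label{eq:rep}
\end{equation}

To prove it, expand $\det[x+M^\dagger(M+tN)]$ in principal minors and
apply the Cauchy-Binet formula. The result is
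$\sum_Sx^{n-|S|}(\det M_S)^*\det(M+tN)_S$, in which singular $M_S$ drop
out. Since $N$ is arbitrary, the terms of order $t^0$ and $t^1$ give
\begin{align}
\prod_k(x+m_k^2)&=\sum_Sx^{n-|S|}|\det M_S|^2\,,\label{eq:CB0}\\
\sum_km_kR_kL_k^\dagger\prod_{l\ne k}(x+m_l^2)
&=\sum_Sx^{n-|S|}|\det M_S|^2G_S\,.\label{eq:CB1}
\end{align}
Expansions of this type are known in the theory of generalized inverses
\cite{Berg}. Define
\begin{equation}
p_S=\frac{2m_j^{2(n-|S|)}|\det M_S|^2}{\prod_k(m_j^2+m_k^2)}\,.
\end{equation}
Equation~(\ref{eq:CB0}) at $x=\pm m_j^2$ shows that the $p_S$ of even size
add up to one, and so do those of odd size. Equation~(\ref{eq:CB1}) at
$x=-m_j^2$ becomes
\begin{equation}
\frac{R_jL_j^\dagger}{m_j}=\pm K_j\Big(\sum_{|S|\ {\rm odd}}p_SG_S
-\sum_{|S|\ {\rm even}}p_SG_S\Big)\,.
\label{eq:parity}
\end{equation}

It remains to pair the odd weights with the even weights along steps. For a
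set ${\cal A}$ of odd blocks, let $\partial{\cal A}$ be the set of even
blocks that form a step, in either order, with a member of ${\cal A}$. We
use the weighted marriage theorem \cite{Gale}. It states that there are
numbers $\pi_\sigma\ge0$, whose sum over the steps containing any given
block $S$ is $p_S$, provided that
\begin{equation}
\sum_{S\in{\cal A}}p_S\le\sum_{S\in\partial{\cal A}}p_S
\quad\hbox{for all }{\cal A}\,.
\label{eq:Hall}
\end{equation}
Equation~(\ref{eq:rep}) then follows from Eq.~(\ref{eq:parity}) with
$c_\sigma=\pm\pi_\sigma$. We obtain Eq.~(\ref{eq:Hall}) from a norm
inequality. Similar arguments have been used to couple probability
distributions in other settings \cite{flow}.

Let $\Psi$ be the operator induced by $M/m_j$ on the exterior algebra of
$\mathbb{C}^n$, that is, on the Fock space of $n$ fermionic modes. Denote
wedge products of flavor basis vectors by $e_I$, and those of singular
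vectors by $L_\Omega$ and $R_\Omega$. Then
\begin{equation}
\Psi=\sum_{S=(I,J)}\frac{\det M_S}{m_j^{|S|}}\,e_Ie_J^\dagger
=\sum_{\Omega\subseteq\{1,\dots,n\}}
\Big(\prod_{k\in\Omega}\frac{m_k}{m_j}\Big)L_\Omega R_\Omega^\dagger\,.
\label{eq:Psi}
\end{equation}
Let $a^\dagger(v)$ be the creation operator $v\wedge{}$ and $a(v)$ its
adjoint. On operators $\Phi$ define the linear map
\begin{equation}
{\cal T}\Phi=a^\dagger(L_j)\,\Phi\,a(R_j)+a(L_j)\,\Phi\,a^\dagger(R_j)\,.
\end{equation}
Consider its action on $L_\Omega R_{\Omega'}^\dagger$. If $j$ belongs to
neither set, it adds $j$ to both. If $j$ belongs to both, it removes $j$
from both. Otherwise it gives zero. The accompanying sign is $+$ when
$\Omega=\Omega'$. Thus ${\cal T}$ sends the members of an orthonormal basis
to distinct members, up to sign, or to zero, and it cannot increase the
Hilbert-Schmidt norm.

Adding or removing $j$ does not change a coefficient in the last sum of
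Eq.~(\ref{eq:Psi}). Hence ${\cal T}\Psi_{\rm even}=\Psi_{\rm odd}$. In the
flavor basis, ${\cal T}$ only adds, or only removes, one row index and one
column index. If $P_{\cal A}$ projects on the components $e_Ie_J^\dagger$
with $(I,J)\in{\cal A}$, it follows that
\begin{equation}
\|P_{\cal A}\Psi_{\rm odd}\|_{\rm HS}
=\|P_{\cal A}{\cal T}P_{\partial{\cal A}}\Psi_{\rm even}\|_{\rm HS}
\le\|P_{\partial{\cal A}}\Psi_{\rm even}\|_{\rm HS}\,.
\end{equation}
The squared moduli of the flavor components of $\Psi$ equal the $p_S$ up to
a common factor. This proves Eq.~(\ref{eq:Hall}), and with it
Eq.~(\ref{eq:rep}).

We now turn to the FCNCs. Choose any positive numbers $u_a$ and $v_b$ and
write
\begin{equation}
M_{ab}=u_aZ_{ab}v_b\,,\qquad N_{ab}=u_aY_{ab}v_b\,.
\end{equation}
In a Froggatt-Nielsen model, $u$ and $v$ would carry the hierarchy and $Z$
and $Y$ the coefficients of order one. We make no assumption about their
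sizes. Put $\|Y\|=\sum_{ab}|Y_{ab}|$ and
\begin{equation}
\kappa(Z)=\max_{\sigma,a,b}\big|[D_\sigma(Z)]_{ba}\big|\,,
\label{eq:kappa}
\end{equation}
where $D_\sigma(Z)$ is built from $Z$ in place of $M$. By
Eq.~(\ref{eq:step}) and Cramer's rule, each nonzero entry of $D_\sigma(Z)$
is, up to sign, a product of two minors of $Z$ of order $|S|$ divided by
$\det Z_S\det Z_{S'}$. The matrices $M$ and $Z$ have the same blocks, and
$[D_\sigma(M)]_{ba}=[D_\sigma(Z)]_{ba}/(u_av_b)$. We apply
Eq.~(\ref{eq:rep}) to $M$ and also to
$M^{-1}=\sum_km_k^{-1}R_kL_k^\dagger$, which has the same $K_j$. This gives
\begin{equation}
|L_{aj}R_{bj}|\le K_j\min\left\{\kappa(Z)\frac{m_j}{u_av_b}\,,\;
\kappa(Z^{-1})\frac{u_av_b}{m_j}\right\}
\label{eq:LR}
\end{equation}
for all $a$ and $b$, including the positions where $M_{ab}=0$.

For the scalar couplings, let $\eta^L_j=\max_au_a|L_{aj}|$,
$\eta^R_j=\max_bv_b|R_{bj}|$ and $\xi_j=(\eta_j^L/\eta_j^R)^{1/2}$.
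Equation~(\ref{eq:LR}) gives $\eta^L_j\eta^R_j\le\kappa(Z)K_jm_j$, while
$m_j=L_j^\dagger MR_j\le\|Z\|\eta^L_j\eta^R_j$. The largest value of
$|\cN_{ij}|$ at $\|Y\|=1$ is $\eta^L_i\eta^R_j$. Combining these three
facts, we arrive at the exact square-root rule
\begin{equation}
\frac{\sqrt{m_im_j}}{\|Z\|}\;\le\;
\frac{\xi_j}{\xi_i}\max_{Y\ne0}\frac{|\cN_{ij}|}{\|Y\|}
\;\le\;\kappa(Z)\sqrt{K_iK_j\,m_im_j}\,.
\label{eq:scalar}
\end{equation}
The $\xi_j$ do not depend on $N$. They equal one if $u=v$ and $M$ is
Hermitian up to rephasings, since then $|L_{aj}|=|R_{aj}|$. They always
cancel between the two chiralities, so that
\begin{equation}
|\cN_{ij}\cN_{ji}|\le\kappa(Z)^2\|Y\|^2K_iK_j\,m_im_j\,.
\label{eq:product}
\end{equation}

For the vector couplings with $i\ne j$, a constant can be subtracted from
each charge matrix. Let $\Delta_{L,R}=\min_c\sum_a|Q^{L,R}_a-c|$, which for
three generations is the largest charge minus the smallest. Then
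$|X^L_{ij}X^R_{ij}|\le
\Delta_L\Delta_R\max_{ab}|L_{ai}R_{bi}||L_{aj}R_{bj}|$. We use the first
bound of Eq.~(\ref{eq:LR}) for $i$ and the second for $j$. The factors
$u_av_b$ cancel, leaving
\begin{equation}
|X^L_{ij}X^R_{ij}|\le\kappa(Z)\kappa(Z^{-1})\,\Delta_L\Delta_R\,K_iK_j\,
\frac{m_i}{m_j}\,.
\label{eq:vector}
\end{equation}

{\it For every $Z$, the number $\kappa(Z)$ is the smallest constant for
which the upper bound in Eq.~(\ref{eq:scalar}) holds for all $u$, $v$, $i$
and $j$.} To see this, take a step $(S,S')$ and an entry $(b,a)$ that attain
Eq.~(\ref{eq:kappa}). Let $Y=E_{ab}$, the matrix with a single unit entry.
Set $u$ and $v$ equal to $1/\epsilon$ on the rows and columns of $S$, to
$1$ on the added row and column, and to $\epsilon$ elsewhere. Only the
minors of $S$ and $S'$ are of order $\epsilon^{-2|S|}$, and all others are
smaller. By Eq.~(\ref{eq:CB0}), as $\epsilon\to0$,
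\begin{equation}
\epsilon^{4|S|}\prod_k(x+m_k^2)\to
x^{n-|S|-1}\left(x|\det Z_S|^2+|\det Z_{S'}|^2\right).
\end{equation}
One mass $m_j$ therefore has a finite nonzero limit, and the others go to
zero or infinity. Hence $K_j$, $p_S$ and $p_{S'}$ tend to one, and
Eq.~(\ref{eq:parity}) gives $|\cN_{jj}|/m_j\to\kappa(Z)$. This argument
uses $i=j$. Saturation with $i\ne j$ is shown below for particular
textures, and is not claimed for every $Z$.

Next we ask which textures guarantee the suppression. A {\it texture} is a
set of matrix positions that contains the positions of a permutation
matrix. Its members are the nonsingular matrices that vanish elsewhere. Its
graph has a vertex for each row and each column, and joins row $a$ to
column $b$ when the position $(a,b)$ is allowed. {\it The following four
properties of a texture are equivalent, where (b)--(d) are required for all
its members and all $i\ne j$:}
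\begin{itemize}
\item[(a)] The graph has no loop.
\item[(b)] The ratio $|\cN_{ij}\cN_{ji}|/(K_iK_jm_im_j)$ is uniformly
bounded for all $N$ with $|N_{ab}|\le|M_{ab}|$.
\item[(c)] There is a constant $c$ such that
$|X^L_{ij}X^R_{ij}|\le c\,\Delta_L\Delta_RK_iK_jm_i/m_j$ for all diagonal
charges.
\item[(d)] The rephasing invariant $X^L_{ij}X^R_{ji}$ is real for all
diagonal charges.
\end{itemize}
{\it When they hold, $u$ and $v$ can be chosen so that $u_av_b=|M_{ab}|$ on
all nonzero entries, and then}
\begin{equation}
\kappa(Z)=\kappa(Z^{-1})=1\,.
\label{eq:one}
\end{equation}

Suppose first that there is no loop. Start from one vertex in each
component of the graph of nonzero entries and move outward. Every edge
leads to a new vertex, whose factor can be chosen to make $|Z_{ab}|=1$. Two
nonzero terms in a minor would be two matchings of the same rows and
columns, and their symmetric difference would contain a loop. Thus every
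minor of $Z$ has modulus $0$ or $1$. By Jacobi's identity for complementary
minors, the same holds for $Z^{-1}$. This proves Eq.~(\ref{eq:one}).
Equations~(\ref{eq:product}) and (\ref{eq:vector}) now give (b), because
$\|Y\|\le2n-1$, and (c) with $c=1$. The same outward procedure removes all
phases of $M$ by rephasing the fields, which leaves $Q^{L,R}$ unchanged.
The singular vectors, and hence $X^L$ and $X^R$, can then be taken real.
This gives (d).

Suppose instead that there is a loop. Relabel the rows and columns so that
it consists of the positions $(a,a)$ and $(a,a+1)$, with $a=1,\dots,k$
counted modulo $k\ge2$. Put $+1$ and $-1$ in these positions, respectively,
and multiply the first row by a large fixed number $\Lambda$. This
$k\times k$ matrix has rank $k-1$. Its right and left null vectors are
$(1,\dots,1)$ and $(1/\Lambda,1,\dots,1)$. Its largest singular value $m_j$
is nondegenerate, with $L_j$ close to $e_1$ and $R_j$ close to
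$(e_1-e_2)/\sqrt2$. Adding $\delta$ to the $(1,1)$ entry makes the
determinant equal to $\delta$ and turns the zero mode into a small mass
$m_i$. To obtain a member of the texture, pad the matrix with zeros and add
$\epsilon$ times a permutation matrix of the texture. The sum is
nonsingular for all but finitely many $\epsilon$.

Now send $\epsilon\to0$ and then $\delta\to0$. The factors $K_i$ and $K_j$
stay finite and $|L_{1i}R_{1i}L_{1j}R_{1j}|$ has a nonzero limit, while
$m_i\to0$. Therefore (b) fails for $N=M_{11}E_{11}$, and (c) fails for
$Q^L=Q^R=E_{11}$.

To see that (d) also fails, keep these charges and consider
\begin{equation}
f(M)={\rm Im}\left\{M_{11}^*\,[M(M^\dagger M)^{k-1}]_{11}\right\}
=\sum_{i\ne j}m_im_j^{2k-1}\,{\rm Im}\,(X^L_{ij}X^R_{ji})\,.
\end{equation}
Set all entries on the loop to $1$, except for $M_{12}=e^{i\pi/2}$, and set
the others to zero. The square bracket is a sum over walks of length $2k-1$
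from row 1 to column 1. Exactly one of them goes the long way around the
loop, and its weight is imaginary. All the others have weight $1$. Hence
$f$ is a nonzero polynomial in the real and imaginary parts of the allowed
entries. So are $|\det M|^2$ and the discriminant of $M^\dagger M$, as a
permutation matrix with distinct positive weights shows. Some member of the
texture therefore has distinct masses and $f\ne0$, and it violates (d).
This completes the proof of the equivalence.

Several consequences are worth listing.

$\bullet$ The nearest-neighbor texture
\begin{equation}
M=\begin{pmatrix}0&A&0\\ A'&0&B\\ 0&B'&C\end{pmatrix}
\label{eq:NNI}
\end{equation}
has no loop, and it can accommodate any quark masses and CKM matrix
\cite{BLM}. We take its entries positive. In the Fritzsch case, $A'=A$ and
$B'=B$, one may choose $u=v$ with $u_3^2=C$ and $u_2^2=B^2/C$. For
$N={\rm diag}(Q_1,Q_2,Q_3)$ the universal part does not change flavor, so
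that for $i\ne j$
\begin{equation}
|\cN_{ij}|\le\sqrt{K_iK_j\,m_im_j}
\left(\frac{C}{B^2}|Q_2-Q_1|+\frac1C|Q_3-Q_1|\right).
\end{equation}
Here $C=m_3-m_2+m_1$ and $B^2/C\simeq m_2$. The scaling of Ref.~\cite{CG}
is the leading term of this special case.

$\bullet$ Let only the third generation be charged, $N=qE_{33}$. The blocks
of Eq.~(\ref{eq:NNI}) whose determinant contains $C$ have $(G_S)_{33}=1/C$,
and their total weight in Eq.~(\ref{eq:CB1}) is $C^2(x+A^2)(x+A'^2)$. The
other blocks have $(G_S)_{33}=0$. Thus, exactly,
\begin{equation}
|\cN_{ij}\cN_{ji}|=|q|^2\zeta_i\zeta_j\,,\qquad
\zeta_j=|L_{3j}R_{3j}|
=\frac{C\,|A^2-m_j^2|\,|A'^2-m_j^2|}{m_j\prod_{k\ne j}|m_k^2-m_j^2|}\,.
\end{equation}
The viable texture of Ref.~\cite{BB} has $A^2=A'^2=m_1m_2m_3/C$. For
hierarchical masses and $C=O(m_3)$ this gives $\zeta_1\simeq m_1/C$,
$\zeta_2\simeq Cm_2/m_3^2$ and $\zeta_3\simeq C/m_3$. In the Fritzsch case
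$C/m_3\to1$. Since $\|Y\|=|q|/C$, Eq.~(\ref{eq:product}) with $\kappa=1$ is
then saturated in the hierarchical limit for all three flavor transitions
at once.

$\bullet$ For three generations, the constant $c=1$ in (c) cannot be
lowered for any choice of nonuniversal $Q^L$ and $Q^R$. Place the block
\begin{equation}
\begin{pmatrix}\sqrt{m_im_j}&\;m_j-m_i\\ 0&\sqrt{m_im_j}\end{pmatrix}
\end{equation}
on the two rows and the two columns with extreme charges, and put the third
mass in the complementary entry. Both rotation angles obey
$|\sin\theta\cos\theta|=\sqrt{m_im_j}/(m_i+m_j)$. Therefore
$|X^L_{ij}X^R_{ij}|=\Delta_L\Delta_Rm_im_j/(m_i+m_j)^2$, which reaches the
bound as the three masses separate.

$\bullet$ Equations~(\ref{eq:product}) and (\ref{eq:vector}) bound the
coefficients of the chirally enhanced left--right operators in meson
mixing. For a single chirality the factor $\xi_i/\xi_j$ cannot be omitted.
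For example, if $M$ has rows $(\epsilon,1)$ and $(0,1)$ and $N=E_{22}$,
then $|\cN_{12}|\to1/\sqrt2$ while $m_1\to0$.

$\bullet$ When there is a loop, Eq.~(\ref{eq:rep}) identifies the
cancellation that can spoil the suppression. Adding a real entry $M_{22}$
to the Fritzsch matrix gives the four-zero texture. Listing its blocks, one
finds that $C(G_S)_{33}$ takes only the values $0$, $1$ and
$\omega=CM_{22}/(CM_{22}-B^2)$, where we assume $CM_{22}\ne B^2$. For
$N=qE_{33}$ we obtain
\begin{equation}
|\cN_{ij}|\le|q|\max\{1,|\omega|,|1-\omega|\}\,
\frac{\sqrt{K_iK_j\,m_im_j}}{C}\,.
\end{equation}

Real couplings in the down sector can still have a phase relative to the
CKM matrix, and this phase decides the CPA in $B_d\to\ell^+\ell^-$. As in
Ref.~\cite{CG}, we keep the scalar unparticle, with dimension
$1<d_{\UP}<2$. The terms that contribute are
\begin{equation}
{\cal L}=\left[(g\,\bar d\,i\gamma_5b+h.c.)
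+\bar\ell(g_S+ig_P\gamma_5)\ell\right]{\cal O}_{\UP}\,,\qquad
g=\frac{\cN_{db}-\cN_{bd}^*}{2i}\,,
\end{equation}
where $g_S$ and $g_P$ are free real parameters. By the equations of motion,
the leading SM operator acts in this decay as a real multiple of
$V_{td}^*V_{tb}(\bar d\,i\gamma_5b)(\bar\ell\,i\gamma_5\ell)+h.c.$ The
invariant weak phase is therefore $\varphi=\arg(V_{td}^*V_{tb}\,g^*)$,
defined modulo $\pi$. We neglect the SM asymmetry induced by QED
corrections, which is about $0.1\%$ \cite{BBS}.

At timelike momentum squared $s$, the propagator factor is \cite{Georgi}
\begin{equation}
\frac{A_{d_{\UP}}s^{d_{\UP}-2}}{2\sin\pi d_{\UP}}\,e^{-i\pi d_{\UP}}\,,
\qquad A_{d_{\UP}}=\frac{16\pi^{5/2}}{(2\pi)^{2d_{\UP}}}
\frac{\Gamma(d_{\UP}+1/2)}{\Gamma(d_{\UP}-1)\Gamma(2d_{\UP})}\,.
\end{equation}
In units of the SM amplitude, and up to overall phases, the $S$-wave
amplitudes of $\bar B_d$ and $B_d$ are $e^{\pm i\varphi}+z$. Here $z$ is a
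real multiple of $g_Pe^{-i\pi d_{\UP}}$. The coupling $g_S$ adds the same
$P$-wave rate $w\ge0$ to both decays. Let $\cR$ be the CP-averaged rate in
SM units and $A_{CP}=(\bar\Gamma-\Gamma)/(\bar\Gamma+\Gamma)$. Then
\begin{equation}
\cR=\sin^2\varphi+(\cos\varphi+{\rm Re}\,z)^2+({\rm Im}\,z)^2+w\,,\qquad
A_{CP}=\frac{2\sin\varphi\,{\rm Im}\,z}{\cR}\,.
\label{eq:RA}
\end{equation}
It follows that
\begin{equation}
|A_{CP}|\le\frac{2|\sin\varphi|\sqrt{\cR-\sin^2\varphi}}{\cR}\,,
\label{eq:ACP}
\end{equation}
with equality for $w=0$ and ${\rm Re}\,z=-\cos\varphi$.

In Ref.~\cite{CG} the weak phase was identified with the CKM angle $\beta$.
However, $V_{td}=|V_{td}|e^{-i\beta}$ does not hold in the convention in
which the coupling $g$ of that model is real. In the basis where the
Fritzsch matrix $M_D$ is real, $R_d=L_d$, $R_b=L_b$ and $N$ is diagonal, so
that $g={\rm Im}\,\cN_{db}$ is real. The relative phases of the up and down
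sectors chosen there affect only the first generation. Up to an overall
phase, the left-handed top eigenvector is then $(e^{i\chi}t_1,t_2,t_3)$,
where $(t_1,t_2,t_3)$ is the unit eigenvector of the real up-type Fritzsch
matrix and $|\chi|=\pi/2$. With $t'=(0,t_2,t_3)$ we have
$V_{tq}=e^{-i\chi}t_1L_{1q}+t'\cdot L_q$, and hence
\begin{equation}
|{\rm Im}(V_{td}^*V_{tb})|
=|t_1\sin\chi\;(e_1\times t')\cdot(L_d\times L_b)|\le|t_1|\,.
\end{equation}
The first and third rows of the eigenvalue equation read $At_2=m_tt_1$ and
$Bt_2=(m_c-m_u)t_3$, where $A\simeq\sqrt{m_um_c}$ and
$B\simeq\sqrt{m_cm_t}$. Thus
\begin{equation}
|\sin\varphi|\le\frac{A(m_c-m_u)}{B\,m_t|V_{td}V_{tb}|}
\simeq\sqrt{\frac{m_u}{m_t}}\,\frac{m_c}{m_t}\,\frac1{|V_{td}V_{tb}|}\,.
\end{equation}
With $m_u/m_t=7.3\times10^{-6}$, $m_c/m_t=3.7\times10^{-3}$ \cite{HZ} and
$|V_{td}V_{tb}|>7\times10^{-3}$, this gives
$|\sin\varphi|<1.5\times10^{-3}$. By Eq.~(\ref{eq:ACP}),
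$|A_{CP}|<0.3\%/\sqrt{\cR}$ for all charges and dimensions. A $10\%$
asymmetry in that model would need a rate below $10^{-3}$ of the SM value.

A large weak phase is nevertheless compatible with loop-free textures and
with the measured masses and CKM matrix $V$. To show this, let
$h=V^\dagger{\rm diag}(m_u^{-2},m_c^{-2},m_t^{-2})V$, and choose the phases
of $d$ and $b$ so that $h_{ds}$ and $h_{bs}$ are positive. Define
\begin{equation}
O(\theta)=\begin{pmatrix}\cos\theta&0&\sin\theta\\0&1&0\\
-\sin\theta&0&\cos\theta\end{pmatrix},\qquad
\tan\theta_L=\frac{h_{bs}}{h_{ds}}\,,\qquad
\tan\theta_R=\frac{m_d}{m_b}\tan\theta_L\,,
\end{equation}
and set $M_D=O(\theta_L)\,{\rm diag}(m_d,m_s,m_b)\,O(\theta_R)^T$. Its
$(3,1)$ entry vanishes. The positive matrix $O(\theta_L)hO(\theta_L)^T$ has
a vanishing $(3,2)$ entry. It can therefore be written as $T^\dagger T$,
where the second and third columns of $T$ are orthogonal. A unitary
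transformation of $T$ from the left aligns these columns with $e_1$ and
$e_2$. With $M_U=T^{-1}$ we obtain the loop-free patterns
\begin{equation}
M_U=\begin{pmatrix}0&0&\times\\ \times&0&\times\\ 0&\times&\times
\end{pmatrix},\qquad
M_D=\begin{pmatrix}\times&0&\times\\ 0&\times&0\\ 0&0&\times\end{pmatrix}.
\label{eq:model}
\end{equation}
Since $(M_UM_U^\dagger)^{-1}$ equals $h$ in the down-quark mass basis, they
reproduce all six masses and $V$ exactly. Textures with nine entries, and
the relation of their single phase to the angles of the unitarity triangle,
have been surveyed in Ref.~\cite{AH}. What we need is the phase that
Eq.~(\ref{eq:model}) passes on to the FCNC.

Take the pseudoscalar third-generation coupling $N=iqE_{33}$ in the down
sector, with $q$ real. It induces no $s\to d$ or $b\to s$ transition at
tree level, and $g=-(q/2)\sin(\theta_L+\theta_R)$ is real. Hence
\begin{equation}
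\varphi=\arg\frac{V_{td}^*V_{tb}}{h_{ds}h_{sb}}
\simeq\arg\frac{V_{td}^*V_{tb}}{V_{ud}^*V_{ub}}=\pi-\alpha\,.
\end{equation}
The approximation keeps only the up-quark terms in $h$. The largest
relative correction is
$(m_u/m_c)^2|V_{cs}V_{cb}/V_{us}V_{ub}|\simeq2\times10^{-4}$. As $\alpha$
is close to $90^\circ$ \cite{PDG}, the weak phase is nearly maximal. The
flavor structure then places no ceiling on the CPA: Eq.~(\ref{eq:RA}) gives
$A_{CP}=1$ for $w=0$ and $z=e^{i\alpha}$, that is, at
$d_{\UP}=2-\alpha/\pi$ and $\cR=2\sin^2\alpha$.

The size of $z$ is limited by other data. For a numerical illustration we
take $g_S=0$ and $d_{\UP}=3/2$, where $A_{d_{\UP}}=1/\pi$ and $z$ is
imaginary. We neglect $m_\mu^2/m_B^2$. With
${\cal F}=g\langle0|\bar d\,i\gamma_5b|\bar B_d\rangle$, the invisible
width and the purely unparticle part of the dimuon width are
\begin{equation}
\Gamma(B_d\to\UP)=\frac{|{\cal F}|^2}{2\pi m_B^2}\,,\qquad
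|z|^2\Gamma_{\rm SM}
=\frac{|{\cal F}|^2}{4\pi^2m_B^2}\,\frac{g_P^2m_B}{8\pi}\,.
\end{equation}
The shift of the muon anomaly follows from the one-loop result for a
pseudoscalar of mass $m$ \cite{Leveille} and the spectral measure
$dm/\pi^2$:
\begin{equation}
\Delta a_\mu=-\frac{g_P^2}{8\pi^4}\int_0^\infty\!dm\int_0^1\!
\frac{x^3\,dx}{x^2+(1-x)m^2/m_\mu^2}=-\frac{g_P^2m_\mu}{15\pi^3}\,.
\end{equation}
Eliminating the couplings, we find
\begin{equation}
|z|^2=\frac{15\pi}{16}\,\frac{m_B}{m_\mu}\,|\Delta a_\mu|\,
\frac{{\cal B}(B_d\to\UP)}{{\cal B}(B_d\to\mu^+\mu^-)_{\rm SM}}\,.
\end{equation}
We use the SM branching ratio $1.03\times10^{-10}$ \cite{BBS} and the limit
$2.4\times10^{-5}$ on invisible $B_d$ decays \cite{BaBar}. We also take
$\Delta a_\mu=-8.8\times10^{-10}$, the lower $2\sigma$ edge of
$(3.8\pm6.3)\times10^{-10}$ \cite{g2}. These inputs give $|z|\simeq0.17$,
so that $|A_{CP}|\simeq0.34\sin\alpha$ with $\cR\simeq1.03$. The
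annihilation contribution to the $B_d$ mixing amplitude has modulus
$\Gamma(B_d\to\UP)/2$ and is negligible. This example is not a global fit.
We have not imposed semi-invisible decays or astrophysical bounds, and we
have omitted contact terms and the breaking of scale invariance \cite{GIR}.

In summary, the square-root scaling of unparticle FCNCs follows from an
exact representation of the mass eigenvectors. It holds as a two-sided
inequality for arbitrary nonsingular mass matrices with distinct masses,
and the best upper constant is a ratio of minors. Uniform mass suppression
and the absence of a left--right CP phase are equivalent, and they occur
exactly for loop-free textures. These results use no property of the
mediator, so they apply equally to extra Higgs bosons, flavons and
$Z^\prime$ bosons. The direct CPA in $B_d\to\ell^+\ell^-$ depends in
addition on the alignment with the up sector. Its weak phase is at most of
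order $10^{-3}$ in the original Fritzsch model, and nearly maximal for the
textures of Eq.~(\ref{eq:model}).

\begin{thebibliography}{99}
\bibitem{GIM} S.~L. Glashow, J.~Iliopoulos and L.~Maiani, Phys. Rev. D
{\bf 2}, 1285 (1970).
\bibitem{CKM} N.~Cabibbo, Phys. Rev. Lett. {\bf 10}, 531 (1963);
M.~Kobayashi and T.~Maskawa, Prog. Theor. Phys. {\bf 49}, 652 (1973).
\bibitem{Georgi} H.~Georgi, Phys. Rev. Lett. {\bf 98}, 221601 (2007);
Phys. Lett. B {\bf 650}, 275 (2007).
\bibitem{CG} C.~H. Chen and C.~Q. Geng, arXiv:0709.0235.
\bibitem{Fritzsch} H.~Fritzsch, Nucl. Phys. B {\bf 155}, 189 (1979).
\bibitem{CG0} C.~H. Chen and C.~Q. Geng, arXiv:0705.0689.
\bibitem{Zwicky} R.~Zwicky, arXiv:0707.0677.
\bibitem{BB} B.~Belfatto and Z.~Berezhiani, arXiv:2305.00069.
\bibitem{CS} T.~P. Cheng and M.~Sher, Phys. Rev. D {\bf 35}, 3484 (1987).
\bibitem{FN} C.~D. Froggatt and H.~B. Nielsen, Nucl. Phys. B {\bf 147}, 277
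(1979); A.~Antaramian, L.~J. Hall and A.~Ra\v{s}in, Phys. Rev. Lett.
{\bf 69}, 1871 (1992); M.~Leurer, Y.~Nir and N.~Seiberg,
arXiv:hep-ph/9310320.
\bibitem{Sher} M.~Sher, arXiv:2207.06771. For the product form used as a
naturalness criterion, see R.~Harnik, J.~Kopp and J.~Zupan,
arXiv:1209.1397.
\bibitem{vG} G.~von Gersdorff, arXiv:1903.11077; {\it Inequalities for
Standard Model Yukawa Couplings}, arXiv:2506.06423.
\bibitem{BD} J.~Barlow and J.~Demmel, SIAM J. Numer. Anal. {\bf 27}, 762
(1990); J.~Demmel and K.~Veseli\'c, SIAM J. Matrix Anal. Appl. {\bf 13},
1204 (1992).
\bibitem{DG} J.~Demmel and W.~Gragg, Linear Algebra Appl. {\bf 185}, 203
(1993). The description of loop-free matrices as diagonally scaled totally
unimodular matrices is used in J.~Demmel {\it et al.}, Linear Algebra Appl.
{\bf 299}, 21 (1999).
\bibitem{HZ} G.~y. Huang and S.~Zhou, arXiv:2009.04851.
\bibitem{Berg} L.~Berg, Linear Algebra Appl. {\bf 84}, 63 (1986);
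A.~Ben-Tal and M.~Teboulle, Linear Algebra Appl. {\bf 139}, 165 (1990).
\bibitem{Gale} D.~Gale, Pacific J. Math. {\bf 7}, 1073 (1957).
\bibitem{flow} R.~Lyons, Publ. Math. IH\'ES {\bf 98}, 167 (2003);
S.~Aaronson, Phys. Rev. A {\bf 71}, 032325 (2005).
\bibitem{BLM} G.~C. Branco, L.~Lavoura and F.~Mota, Phys. Rev. D {\bf 39},
3443 (1989).
\bibitem{BBS} M.~Beneke, C.~Bobeth and R.~Szafron, arXiv:1908.07011.
\bibitem{AH} N.~Arkani-Hamed, C.~Figueiredo, L.~J. Hall and C.~A. Manzari,
arXiv:2607.27315.
\bibitem{PDG} S.~Navas {\it et al.} (Particle Data Group), Phys. Rev. D
{\bf 110}, 030001 (2024).
\bibitem{Leveille} J.~P. Leveille, Nucl. Phys. B {\bf 137}, 63 (1978). For
unparticles, see Y.~Liao, arXiv:0705.0837.
\bibitem{BaBar} J.~P. Lees {\it et al.} (BaBar Collaboration), Phys. Rev. D
{\bf 86}, 051105 (2012).
\bibitem{g2} R.~Aliberti {\it et al.}, arXiv:2505.21476.
\bibitem{GIR} B.~Grinstein, K.~Intriligator and I.~Z. Rothstein, Phys.
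Lett. B {\bf 662}, 367 (2008); P.~J. Fox, A.~Rajaraman and Y.~Shirman,
Phys. Rev. D {\bf 76}, 075004 (2007).
\end{thebibliography}
\end{document}
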